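# Attaining the Message Passing Limit in Multi-Index Models without Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a $k$-dimensional subspace of $\mathbb R^d$ from $n\approx\alpha d$ samples of a Gaussian multi-index model. The best performance believed to be possible in polynomial time is given by the state evolution of Bayes-optimal approximate message passing (AMP). This prediction assumes a small amount of side information about the unknown subspace, without which the iteration stalls at every symmetric saddle. Spectral estimators remove the assumption at the first saddle. Later saddles involve a matrix built from earlier estimates and from the same data that produced them. We prove that side information is unnecessary at every stage. For any link function and any $\alpha$ outside a countable set, a nearly linear time algorithm returns a bounded list of estimates, one of which attains the AMP overlap. A single algorithm, which knows neither the link function nor $k$, attains the corresponding prediction risk. The proof makes an oracle-assisted AMP iteration converge to an outlier eigenvector, which can then be computed without the oracle.

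## 1. Introduction

This paper concerns the multi-index model
$$y_i=q(\Theta^\top x_i,\varepsilon_i),\qquad 1\le i\le n. \tag{1.1}$$
The covariates $x_i\in\mathbb R^d$ are Gaussian, the $\varepsilon_i$ are noise variables, and the unknown matrix $\Theta\in\mathbb R^{d\times k}$ has a fixed number of columns. Examples include phase retrieval, mixtures of regressions, and neural networks with a bounded first layer. We work in the regime $n/d\to\alpha$.

The standard benchmark for efficient algorithms in this regime is Bayes-optimal AMP [AMB+18], which is optimal among first-order methods run for a bounded number of steps [CMW20, TDD+25]. When the link $q$ has symmetries, AMP started from the data alone stays at a fixed point where some directions are not estimated at all. The benchmark is therefore defined with side information: the algorithm is also shown $\sqrt\lambda\,\Theta$ plus Gaussian noise, and $\lambda$ tends to zero at the end. We write $Q_{\rm AMP}(\alpha)$ for the resulting $k\times k$ overlap matrix.

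Troiani et al. [TDD+25] showed that this benchmark has a hierarchical structure, which they call the grand staircase. Some directions become learnable at a first value of $\alpha$. Knowing them makes others learnable at a second value, and so on. Each such transition is an escape from a saddle, and in their analysis the side information triggers the escape. This leaves a basic question:

*Can a polynomial-time algorithm that sees only the data attain $Q_{\rm AMP}(\alpha)$?*

For $k=1$, spectral initialization answers the question under regularity conditions [LL20, MM19, MV21]. For general $k$, spectral estimators address the first transition [KZM25, DDM+25]. Later transitions can be handled with fresh samples, but each stage then consumes a constant fraction of the data and the sharp thresholds are lost. To the best of our knowledge, the general question has remained open.

### 1.1 Main results

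We answer the question affirmatively, with no regularity assumption on the link.

**Theorem** (informal version of Theorems 3.1 and 3.2). *Fix a link $q$. For every $\alpha$ outside a countable set:*

1. *An algorithm that sees only the data and runs in time $O(nd\log d)$ returns a bounded list of estimates of $\Theta$. One of them has overlap at least $Q_{\rm AMP}(\alpha)$, up to an arbitrarily small error.*
2. *One fixed algorithm, which knows neither $q$ nor $k$ and runs in time $O(nd\log^2d)$, predicts new labels with asymptotic risk at most that of AMP with vanishing side information.*

The exceptional values are the jumps of $\alpha\mapsto Q_{\rm AMP}(\alpha)$. At those values we attain the left limit. In particular, all thresholds of the grand staircase are achieved with their exact constants. Section 4 gives an example with threshold $\pi^2/4$, in which two of the three directions are invisible to the first and second conditional moments given the label.

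### 1.2 Technical ideas

Our starting point is an idea of Zhang, Ji, Venkataramanan and Mondelli [ZJVM23]. To analyze a spectral estimator for a single-index model with correlated covariates, they design an AMP iteration whose fixed point equation is an eigenvalue equation. State evolution describes the fixed point, and a bound on the bulk of a decoupled matrix shows that it is an outlier eigenvector.

We use this mechanism to remove an oracle. At a saddle, we run a linear AMP iteration that is initialized with the unknown directions themselves. Its limit is an eigenvector of a matrix that can be formed from the labels and the current estimates. The eigenvalue lies outside the bulk, so the limit belongs to a computable subspace of bounded dimension, and a finite search finds it. Because it is also an AMP limit, state evolution remains valid afterwards, and we can proceed to the next saddle.

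Three further ingredients are needed.

- The bulk estimate must cover noncommuting matrix weights that depend on the design. It must also survive arbitrary changes to a small fraction of the weights, because earlier estimates are known only approximately.
- The steps must compose. We arrange this by working with closed subspaces of a single limiting Hilbert space.
- When no step makes progress, we must show that side information would not help either. We do so by constructing a barrier for state evolution.

### 1.3 Related work

**Spectral methods.** Sharp thresholds for single-index models were obtained in [LL20, MM19]. For multi-index models, Kovačević, Zhang and Mondelli [KZM25] analyze scalar preprocessing of the labels. Defilippis et al. [DDM+25] derive matrix-valued preprocessing by linearizing AMP, and our weights have the form they propose. In both works the weights depend on the labels alone. We claim no novelty for this first spectral step. The closest analysis of weights that depend on the design is by Montanari and Wang [MW26]. They study the Hessian of a two-layer network after gradient descent and obtain a threshold specific to that training procedure.

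**Sequential learning.** Subspaces are learned one after another in [CM20, DLB25]. These results concern the order of the sample size in $d$ rather than the constant $\alpha$. The stability operator in Section 3, including its version conditional on a learned subspace, is due to [TDD+25].

**Approximate message passing.** Our state evolution uses the conditioning method of [Bol14, BM11], in a form close to the calculus of [Yan20]. Mondelli and Venkataramanan [MV21] introduced an artificial AMP phase to justify spectral initialization for $k=1$. Random initialization has been analyzed for $\mathbb Z_2$ synchronization [LFW23]. For recent low-degree evidence on the optimality of AMP, see [FJSW26].

**Random matrix theory.** We use strong convergence for Wishart matrices [CD07, Mal12, FSW21] and a Fock space estimate in the style of Lehner [Leh99].

## 2. Preliminaries

### 2.1 Multi-index models

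Let $X\in\mathbb R^{n\times d}$ have rows $x_i^\top$. We assume the following.

**(A1)** The integer $k$ is fixed, $\Theta$ is deterministic, and $\Theta^\top\Theta/d\to I_k$.

**(A2)** The $x_i\sim N(0,I_d/d)$ and $\varepsilon_i\sim N(0,1)$ are all independent, and $q:\mathbb R^k\times\mathbb R\to[0,1]$ is Borel measurable.

**(A3)** $n,d\to\infty$ with $n/d\to\alpha\in(0,\infty)$.

A random $\Theta$ with independent standard Gaussian entries is covered by conditioning. Other noise laws can be absorbed into $q$. Labels in $\mathbb R^j$ can be mapped injectively into $[0,1]$.

For vectors in either $\mathbb R^d$ or $\mathbb R^n$ we write $\langle a,b\rangle=a^\top b/d$ and $|a|^2=\langle a,a\rangle$. For arrays, $|\cdot|$ is the Frobenius norm divided by $\sqrt d$. We write $a\approx b$ if $|a-b|\to0$ in probability. "With high probability" means with probability tending to one. The pseudoinverse of $A$ is $A^+$.

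### 2.2 The AMP benchmark

For a $k\times k$ matrix $0\preceq Q\preceq I$, take independent $\omega\sim N(0,Q)$, $Z-\omega\sim N(0,I-Q)$ and $\varepsilon\sim N(0,1)$. Put $Y=q(Z,\varepsilon)$, and define
$$g=\mathbb E\big[(I-Q)^+(Z-\omega)\mid Y,\omega\big],\qquad \Phi(Q)=\mathbb E[gg^\top]. \tag{2.1}$$
The state evolution of Bayes-optimal AMP, for a Gaussian prior and side information of strength $\lambda>0$, is [AMB+18, TDD+25]
$$Q_0=0,\qquad Q_{t+1}=I-\big((1+\lambda)I+\alpha\Phi(Q_t)\big)^{-1}. \tag{2.2}$$
We use (2.2) only as a deterministic recursion. All its iterates satisfy $Q_t\prec I$.

**Lemma 2.1** (Monotonicity). *If $0\preceq Q\preceq\bar Q\preceq I$ and $a\in\operatorname{range}(I-\bar Q)$, then $a^\top\Phi(Q)a\le a^\top\Phi(\bar Q)a$.*

The proof is in Appendix B. It follows that $Q_t$ is nondecreasing in $t$, $\alpha$ and $\lambda$. We can therefore define
$$Q_{\rm AMP}(\alpha)=\lim_{\lambda\downarrow0}\lim_{t\to\infty}Q_t,\qquad Q^-(\alpha)=\lim_{\alpha'\uparrow\alpha}Q_{\rm AMP}(\alpha').$$
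The trace of $Q_{\rm AMP}$ is monotone, so these two matrices agree for all but countably many $\alpha$.

### 2.3 Programs

Let $\mathfrak F$ be the countable family of functions $\mathbb R^j\to\mathbb R$, $j\ge1$, computed by ReLU networks with rational weights and clipped to a rational interval. They are bounded and Lipschitz. They are dense in $L^2(\nu)$ for every Borel probability measure $\nu$ on $\mathbb R^j$.

A *program* starts from $y\in\mathbb R^n$ and $0\in\mathbb R^d$. It executes a finite sequence of instructions, independent of $d$, each of which appends new vectors:

**(P1)** Form a rational linear combination of earlier vectors.

**(P2)** Apply a function in $\mathfrak F$, row by row, to earlier vectors in $\mathbb R^n$.

**(P3)** Multiply an earlier vector by $X$ or $X^\top$.

**(P4)** Take $p$ earlier vectors in $\mathbb R^n$. Assign sample $i$ the *class* $j(i)\in\{1,\dots,p\}$ of the vector with the largest $i$th entry, breaking ties in a fixed way. For given rational symmetric $m\times m$ matrices $T_1,\dots,T_p$, consider the symmetric operator
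$$M_j(v)=\sum_{i=1}^n x_ix_i^\top v\,T_{j(i)},\qquad v\in\mathbb R^{d\times m}. \tag{2.3}$$
For given integers $K,C,C'$, run $\lceil C'\log d\rceil$ steps of subspace iteration for $M_j+C\,\mathrm{Id}$ from $K$ fresh Gaussian starting points. Append the columns of the $K$ resulting basis elements, which are orthonormal for $|\cdot|$. If the rank drops, pad with zeros.

There are countably many programs. Each produces a bounded number of vectors in $O(nd\log d)$ arithmetic operations.

## 3. Main results

We first describe the overlaps at which our construction stops. Given $Q$, let $N=\ker Q$, and let $Z_N$ be the coordinates of $Z$ in an orthonormal basis of $N$. With the variables of Section 2.2, define
$$G=\mathbb E[Z_NZ_N^\top-I\mid Y,\omega],\qquad \mathcal L(B)=\mathbb E[GBG]. \tag{3.1}$$
The operator $\mathcal L$ acts on symmetric matrices on $N$. It is self-adjoint for the trace inner product and preserves positive semidefiniteness. By the Perron–Frobenius theorem for cones, its norm $\rho(Q)$ is an eigenvalue. Set $\rho(Q)=0$ if $N=\{0\}$. We call $Q$ *$\alpha$-stable* if
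$$\textbf{(S1)}\quad \alpha\Phi(Q)\preceq Q(I-Q)^+,\qquad\qquad \textbf{(S2)}\quad \alpha\rho(Q)\le1 .$$

**Theorem 3.1** (The AMP overlap without side information). *Assume (A1)–(A3). There is an $\alpha$-stable matrix $Q$ with $Q^-(\alpha)\preceq Q\preceq I$ for which the following holds. For every $\delta>0$ there is a program, depending only on $(q,\alpha,\delta)$, such that with high probability some $k$ of its vectors form a matrix $\widehat\Theta\in\mathbb R^{d\times k}$ with*
$$\big\|\widehat\Theta^\top\Theta/d-Q\big\|+\big\|\widehat\Theta^\top\widehat\Theta/d-Q\big\|\le\delta .$$

**Remark** (The list). Some ambiguity is unavoidable, because symmetries of $q$ make $\Theta$ unidentifiable. The theorem also gives a statement with no choice in it. Let $P$ project onto the span of the program's vectors in $\mathbb R^d$, which has bounded dimension. Since $|P\Theta a|^2\ge2\langle\Theta a,\widehat\Theta a\rangle-|\widehat\Theta a|^2$, with high probability
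$$\Theta^\top P\Theta/d\succeq Q^-(\alpha)-2\delta I .$$

### 3.1 Prediction with an unknown link

Let $\mathsf L:\mathbb R\times[0,1]\to[0,1]$ be a Borel loss that is Lipschitz in its first argument, uniformly in the second. The risk of a predictor $h$ is $\mathcal R(h)=\mathbb E\,\mathsf L(h(x),y)$, where the expectation is over a fresh sample from (1.1). The risk associated with an overlap $Q$ is
$$r(Q)=\inf_f\mathbb E\,\mathsf L(f(\omega),Y),$$
with the infimum over Borel functions $f$.

**Theorem 3.2** (One algorithm for all models). *There is an algorithm, depending only on $\mathsf L$, that uses $O(nd\log^2d)$ operations and has the following property. For every $k,q,\alpha$ and $\Theta$ satisfying (A1)–(A3), its output $\hat h$ satisfies*
$$\mathcal R(\hat h)\le r\big(Q^-(\alpha)\big)+o_{\mathbb P}(1).$$

Here an evaluation of $\mathsf L$ counts as one operation. Theorem 3.1 is proved in Section 5, and Theorem 3.2 in Appendix C.

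## 4. An example with two transitions

Consider $k=3$ and the label
$$Y=\big(|Z_1|,\ \operatorname{sign}(Z_1Z_2Z_3)\big),$$
a variant of an example in [TDD+25]. Here $\mathbb E[Z\mid Y]=0$ and $\mathbb E[ZZ^\top-I\mid Y]=\operatorname{diag}(Z_1^2-1,0,0)$. Thus these two moments reveal only the first direction.

**Proposition 4.1.** *If $\alpha<\pi^2/4$, then $Q_{\rm AMP}(\alpha)\preceq e_1e_1^\top$. If $\alpha>\pi^2/4$, then the matrix $Q$ of Theorem 3.1 is positive definite.*

So all three directions are weakly recovered as soon as $\alpha>\pi^2/4$. Running the two spectral stages on disjoint samples would add their thresholds, and would require $\alpha>1/2+\pi^2/4$ at the least. The proof is in Appendix D.

## 5. Proof of Theorem 3.1

### 5.1 Overview of the argument

Section 5.2 represents the large-$d$ limits of iterative computations in a Hilbert space. These computations may use $\Theta$. We call a limit computable if a program can approximate it.

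We then grow a subspace of computable limits. Message passing enlarges it until its overlap satisfies (S1), as shown in Section 5.3. If (S2) fails, Section 5.4 constructs an eigenvector correlated with a new direction, and Section 5.5 shows that this eigenvector is computable. After at most $k$ rounds the overlap is stable. Section 5.6 concludes by showing that a stable overlap dominates $Q^-(\alpha)$.

### 5.2 State evolution in operator form

Let $\Omega$ be a probability space generated by a countable family of independent standard Gaussians, one of which is $\varepsilon$. Give $L^2(\Omega)$ the inner product $\langle U,U'\rangle=\alpha\,\mathbb E[UU']$, and set
$$\mathsf H=\mathbb R^k\oplus L^2(\Omega).$$
Let $\theta=(\theta_1,\dots,\theta_k)$ be the standard basis of the first summand. Let $\Lambda$ be the inclusion of the second summand, and $\pi=\Lambda^\dagger$ the projection onto it. Thus $\pi\theta=0$ and $\pi\Lambda U=U$.

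Map an orthonormal basis of $\mathsf H$ to the Gaussians other than $\varepsilon$. This gives a linear map $\Gamma:\mathsf H\to L^2(\Omega)$ whose range is centered, jointly Gaussian and independent of $\varepsilon$, with $\mathbb E[\Gamma V\,\Gamma V']=\langle V,V'\rangle$. Its adjoint satisfies $\langle\Gamma^\dagger U,V\rangle=\alpha\,\mathbb E[U\,\Gamma V]$. Define
$$\mathsf X=\Gamma+\pi,\qquad \mathsf X^\dagger=\Lambda+\Gamma^\dagger,\qquad Z=\Gamma\theta,\qquad Y=q(Z,\varepsilon). \tag{5.1}$$
Operators act on tuples componentwise. In AMP terms, $\Gamma V$ is the Gaussian field and $\pi V$ is the Onsager term.

A *run* is a finite sequence of vectors that starts from the columns of $\Theta$ and the noise vector $(\varepsilon_i)$. It proceeds by fixed linear combinations, by fixed Lipschitz functions applied row by row in $\mathbb R^n$, and by multiplications by $X$ or $X^\top$. The *limits* of its vectors are obtained by performing the same operations on $\theta$ and $\varepsilon$, with $\mathsf X,\mathsf X^\dagger$ in place of $X,X^\top$. Let $\mathcal H_d\subset\mathsf H$ and $\mathcal H_n\subset L^2(\Omega)$ be the closures of the sets of all such limits. They are linear spaces, since runs can be concatenated.

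**Proposition 5.1** (State evolution). *We have $\Gamma\mathcal H_d\subset\mathcal H_n$ and $\Lambda\mathcal H_n\subset\mathcal H_d$, and $\mathcal H_n$ contains every square integrable function of its elements. One can attach to each $V\in\mathcal H_d$ and $U\in\mathcal H_n$ sequences of random vectors $[V]\in\mathbb R^d$ and $[U]\in\mathbb R^n$ with the following properties.*

1. *Each vector of a run is asymptotically equal, in the sense of $\approx$, to the vector attached to its limit. Also $y\approx[Y]$.*
2. *$\langle[V],[V']\rangle\to\langle V,V'\rangle$ in probability. The empirical law of the rows of $([U_1],\dots,[U_r])$ converges in probability, in Wasserstein-2 distance, to the law of $(U_1,\dots,U_r)$.*
3. *Up to $\approx$, the map $[\,\cdot\,]$ commutes with linear combinations and with row-wise Lipschitz functions. Moreover, $X[V]\approx[\mathsf XV]$ and $X^\top[U]\approx[\mathsf X^\dagger U]$.*

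The proof is in Appendix A.

An element $V$ of $\mathcal H_d$ or $\mathcal H_n$ is *computable* if, for every $\delta>0$, some program produces with high probability a vector within distance $\delta$ of $[V]$. Which of the program's vectors does so may be random.

**Lemma 5.2.** *The computable elements form closed subspaces of $\mathcal H_d$ and $\mathcal H_n$, which $\mathsf X$ and $\mathsf X^\dagger$ map into each other. The variable $Y$ is computable. So is every square integrable variable that is measurable with respect to computable elements of $\mathcal H_n$.*

*Proof.* Closedness follows from $|[V]-[V']|\to\|V-V'\|$. To apply one of (P1)–(P3) to computable arguments, concatenate their programs and apply the instruction to every tuple of vectors of the appropriate dimension. These instructions are Lipschitz, because $\|X\|$ is bounded with high probability. Proposition 5.1 therefore shows that the result is computable. Real coefficients and general measurable functions follow from closedness, the density of $\mathfrak F$, and martingale convergence. ∎

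### 5.3 Saturation by message passing

For a closed subspace $\mathcal K\subset\mathcal H_d$, let $\mathcal U(\mathcal K)$ be the space of square integrable variables measurable with respect to $(Y,\Gamma\mathcal K)$. Call $\mathcal K$ *admissible* if all elements of $\mathcal K$ and $\Gamma\mathcal K$ are computable and
$$\pi\mathcal K\subset\mathcal U(\mathcal K).$$
In that case all elements of $\mathcal U(\mathcal K)$ are computable. The space $\{0\}$ is admissible.

Let $\hat\theta$ be the componentwise orthogonal projection of $\theta$ onto $\mathcal K$. The *overlap* of $\mathcal K$ is
$$Q=(\langle\hat\theta_a,\hat\theta_b\rangle)_{a,b}=(\langle\hat\theta_a,\theta_b\rangle)_{a,b}.$$
With $\omega=\Gamma\hat\theta$, the triple $(\omega,Z,Y)$ has the law described in Section 2.2. An element of $\mathcal K$ orthogonal to $\hat\theta$ is also orthogonal to $\theta$. Its image under $\Gamma$ is then independent of $(\varepsilon,Z,\omega)$. Consequently,
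$$\mathbb E[\,h(Z)\mid Y,\Gamma\mathcal K\,]=\mathbb E[\,h(Z)\mid Y,\omega\,] \tag{5.2}$$
for integrable $h(Z)$.

**Lemma 5.3** (Saturation). *Every admissible space is contained in an admissible space whose overlap satisfies (S1).*

*Proof.* Let $\mathcal K$ be admissible and $U\in\mathcal U(\mathcal K)$. If $V'$ is orthogonal to $\theta$ and $\mathcal K$, then $\Gamma V'$ is independent of $U$. Hence
$$\Gamma^\dagger U\in\mathcal K+\operatorname{span}\theta. \tag{5.3}$$
The element $V=\mathsf X^\dagger U$ is computable. By (5.3), $\pi V=U+\pi\Gamma^\dagger U$ belongs to $\mathcal U(\mathcal K)$. Therefore $\Gamma V=\mathsf XV-\pi V$ is computable too. It follows that the closure of $\mathcal K+\mathsf X^\dagger\mathcal U(\mathcal K)$ is admissible.

Repeat this operation countably many times, and take the closure of the union. Call the result $\mathcal K$ again. It is admissible, and martingale convergence gives $\mathsf X^\dagger\mathcal U(\mathcal K)\subset\mathcal K$.

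Let $Q$ be its overlap, let $g$ be as in (2.1), and put $R=\alpha\Phi(Q)$. We have $\alpha\,\mathbb E[g(Z-\omega)^\top]=R(I-Q)$, and $\theta-\hat\theta$ has Gram matrix $I-Q$. Together with (5.3), this shows that $\Gamma^\dagger g=R(\theta-\hat\theta)$ modulo $\mathcal K$. Thus the components of
$$V=R\theta+\Lambda g$$
belong to $\mathcal K$. Their Gram matrix is $R^2+R$, and their matrix of inner products with $\theta$ is $R$. For $a\in\mathbb R^k$ and $b=(I+R)^{-1}a$,
$$a^\top Qa\ge2\langle a^\top\theta,b^\top V\rangle-\|b^\top V\|^2=a^\top R(I+R)^{-1}a .$$
Hence $I-Q\preceq(I+R)^{-1}$. The matrix $R$ is supported on the range of $I-Q$. Inverting the inequality on that range gives (S1). ∎

### 5.4 AMP as a power method at an unstable overlap

Condition (S1) forces two conditional moments to vanish. The proof of the following lemma is in Appendix B.

**Lemma 5.4.** *If $Q$ satisfies (S1), then $\mathbb E[Z_N\mid Y,\omega]=0$ and $\mathbb E[Z_NZ_{N^\perp}^\top\mid Y,\omega]=0$.*

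Let $J$ be a random variable with values in $\{1,\dots,p\}$, and let $T_1,\dots,T_p$ be symmetric matrices. We say that $(J,T)$ *has a gap* if there is a matrix $A\succ0$ such that $A\succ T_j$ for all $j$ and
$$A+\alpha\,\mathbb E\big[T_J+T_J(A-T_J)^{-1}T_J\big]\prec I. \tag{5.4}$$

**Lemma 5.5** (An informative eigenvector). *Let $\mathcal K$ be admissible, with an overlap that satisfies (S1) and violates (S2). Put $m=\dim N$. There are a finite-valued function $J$ of $(Y,\omega)$, symmetric $m\times m$ matrices $T_j\prec I$, and $V\in\mathcal H_d^m$ such that:*

1. *$\mathsf X^\dagger(T_J\mathsf XV)=V$;*
2. *$\Gamma V=(I-T_J)\mathsf XV$ and $\pi V=T_J(I-T_J)^{-1}\Gamma V$;*
3. *$V$ is not orthogonal to $\theta_N$;*
4. *$(J,T)$ has a gap.*

*Proof.* **Choice of weights.** Let $J$ index a finite partition of the range of $(Y,\omega)$ into cells of positive probability. Put $G_J=\mathbb E[G\mid J]$ and $\mathcal L_J(B)=\mathbb E[G_JBG_J]$. Along a generating sequence of partitions, $G_J\to G$ in $L^2$. We can therefore choose $J$ so that the norm $\rho_J$ of $\mathcal L_J$ satisfies $\alpha\rho_J>1$. Take a symmetric $\Delta\ne0$ with $\mathcal L_J\Delta=\rho_J\Delta$, and set
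$$s=\frac1{\alpha\rho_J}\in(0,1),\qquad F=sG_J,\qquad T_J=F(I+F)^{-1}.$$
Since $G_J\succeq-I$, we have $I+F\succeq(1-s)I$ and $T_J\prec I$. Also $\mathbb EF=0$. The operator $B\mapsto\alpha\,\mathbb E[FBF]$ has norm $\alpha s^2\rho_J=s<1$.

**The oracle iteration.** Define
$$V^0=\Delta\theta_N,\qquad V^{t+1}=\Delta\theta_N+\Lambda(F\,\Gamma V^t). \tag{5.5}$$
All iterates belong to $\mathcal H_d^m$ by Proposition 5.1. Let $\mathcal N$ be the orthogonal complement of $\mathcal K+\operatorname{span}\theta$ in $\mathsf H$. Then $\Gamma\mathcal N$ is independent of $(\varepsilon,Z,\Gamma\mathcal K)$.

We claim that $V^t-\Delta\theta_N\in\mathcal N^m$ for all $t$. Suppose this holds at time $t$. Then $\Gamma V^t=\Delta Z_N+\Xi$, where the components of $\Xi$ lie in $\Gamma\mathcal N$. By (5.2) and Lemma 5.4,
$$\mathbb E[F\,\Gamma V^t\mid Y,\Gamma\mathcal K]=0. \tag{5.6}$$
Since $\pi\mathcal K\subset\mathcal U(\mathcal K)$, the tuple $\Lambda(F\,\Gamma V^t)$ is orthogonal to $\mathcal K$. It is orthogonal to $\theta$ by construction. This proves the claim.

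Let $\Sigma_t$ be the Gram matrix of $V^{t+1}-V^t\in\mathcal N^m$. The image of this difference under $\Gamma$ is independent of $F$, so
$$\Sigma_{t+1}=\alpha\,\mathbb E[F\Sigma_tF].$$
Thus $\Sigma_t$ decays geometrically, and $V^t$ converges. The limit satisfies
$$V=\Delta\theta_N+\Lambda U,\qquad U=F\,\Gamma V,\qquad \Gamma V=\Delta Z_N+\Xi,$$
with $\Xi$ again in $(\Gamma\mathcal N)^m$. Its matrix of inner products with $\theta_N$ is $\Delta$, which proves item 3.

**The eigenvalue equation.** We show that $\Gamma^\dagger U=\Delta\theta_N$ by comparing inner products with $\mathcal K$, $\mathcal N$ and $\theta$.

- Both sides are orthogonal to $\mathcal K$, by (5.6) and because $N=\ker Q$.
- For $V'\in\mathcal N$, independence gives $\mathbb E[U\,\Gamma V']=\mathbb E[F]\,\mathbb E[\Xi\,\Gamma V']=0$.
- Lemma 5.4 gives $\mathbb E[UZ_{N^\perp}^\top]=0$. Finally,
$$\alpha\,\mathbb E[UZ_N^\top]=\alpha\,\mathbb E[F\Delta(I+G)]=\alpha s\,\mathcal L_J\Delta=\Delta .$$

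Therefore $\mathsf X^\dagger U=V$. We also have $\pi V=U$ and $\mathsf XV=\Gamma V+U=(I+F)\Gamma V$. Hence $T_J\mathsf XV=U$, and items 1 and 2 follow.

**The gap.** The Neumann series gives $B\succeq I$ with $B-\alpha\,\mathbb E[FBF]=I$. Take $A=I-\tau B$. For small $\tau>0$, the matrices $A$ and $A-T_J=(I+F)^{-1}-\tau B$ are positive definite. Using $T_J(I+F)=F$, we get
$$T_J+T_J(A-T_J)^{-1}T_J=F+\tau FBF+O(\tau^2).$$
The left side of (5.4) is thus $(1-\tau)I+O(\tau^2)$, which proves item 4. ∎

### 5.5 The bulk edge and the computation of the eigenvector

We use the following form of strong convergence.

**Fact.** *Let $X_1,\dots,X_p$ be independent real $n_j\times d$ matrices with independent $N(0,1/d)$ entries, where $n_j/d\to\alpha_j\in(0,\infty)$. For fixed symmetric $T_j$, the largest eigenvalue of $\sum_jT_j\otimes X_j^\top X_j$ converges in probability to the top of the spectrum of $\sum_jT_j\otimes w_j$. Here the $w_j$ are free Marchenko–Pastur variables with rates $\alpha_j$.*

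The complex case is in [CD07]. The real case follows from strong convergence for GOE and deterministic matrices [FSW21, Theorem 4.3], because the $X_j$ are rescaled off-diagonal blocks of one GOE matrix. For the passage to matrix coefficients, see [Mal12].

Suppose the indicators $\mathbf 1\{J=j\}$ belong to $\mathcal H_n$. Let $\hat\jmath$ be the assignment of classes obtained, as in (P4), from the vectors $[\mathbf 1\{J=j\}]$. By Proposition 5.1, these vectors are asymptotically equal to the indicator vectors of $\hat\jmath$, and the class frequencies converge to the law of $J$. A row changes class only if it moves at least $1/\sqrt2$ away from its indicator row. Hence:

(∗) *Any array within distance $\delta$ of $([\mathbf 1\{J=j\}])_j$ gives an assignment that differs from $\hat\jmath$ on at most $(2\delta^2+o_{\mathbb P}(1))d$ samples.*

**Lemma 5.6** (A robust bound on the bulk). *Suppose that every value of $J$ has positive probability, that its indicators belong to $\mathcal H_n$, and that $(J,T)$ has a gap. There are $c,\delta_0>0$ and an integer $K$ such that, with high probability,*
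$$\lambda_{K+1}(M_j)\le1-c$$
*simultaneously for all assignments $j$ that differ from $\hat\jmath$ on at most $\delta_0n$ samples.*

*Proof.* **The free model.** Let $\ell_1,\dots,\ell_p$ be the creation operators on the full Fock space, so that $\sum_j\ell_j\ell_j^*\preceq1$. In the vacuum state, the operators
$$w_j=(\ell_j+\sqrt{\alpha_j})(\ell_j+\sqrt{\alpha_j})^*$$
are free Marchenko–Pastur variables with rates $\alpha_j$; see [NS06]. An upper bound in this representation also bounds the spectrum in the Fact, which is computed in a subrepresentation.

Completing the square gives, for $A\succ T$,
$$(a+b,T(a+b))\le(a,Aa)+\big(b,[T+T(A-T)^{-1}T]\,b\big).$$
Apply this with $a=\ell_j^*\xi$ and $b=\sqrt{\alpha_j}\,\xi$, for $\xi$ in the tensor product of $\mathbb C^m$ with the Fock space, and sum over $j$. Since $A\succeq0$, we obtain
$$\sum_jT_j\otimes w_j\preceq\Big(A+\sum_j\alpha_j\big[T_j+T_j(A-T_j)^{-1}T_j\big]\Big)\otimes1. \tag{5.7}$$
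By (5.4), there are $c>0$ and a compact neighborhood $\mathcal B\subset(0,\infty)^p$ of $(\alpha\,\mathbb P(J=j))_j$ on which the right side is at most $1-3c$.

**An independent design.** Let $\widetilde X$ be a copy of $X$, and let $\widetilde M_j$ be the operator (2.3) formed from it. Consider deterministic assignments whose class sizes, divided by $d$, lie in $\mathcal B$. By the Fact, (5.7) and a subsequence argument, $\mathbb P(\lambda_1(\widetilde M_j)>1-2c)\to0$ uniformly over these assignments.

Fix $L>1+\sqrt\alpha$. On the set $\{\|\widetilde X\|\le L\}$, the function $\lambda_1(\widetilde M_j)$ is Lipschitz in the Frobenius norm with constant $2L\max_j\|T_j\|$. Extend it to all matrices with the same constant. For large $d$ the extension has median at most $1-2c$. Gaussian concentration gives
$$\mathbb P\big(\lambda_1(\widetilde M_j)>1-c,\ \|\widetilde X\|\le L\big)\le e^{-c'd}, \tag{5.8}$$
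where $c'>0$ does not depend on the assignment.

Choose $\delta_0$ small enough for two conditions to hold. First, at most $e^{c'd/2}$ assignments lie within Hamming distance $2\delta_0n$ of any given one. Second, with high probability all assignments within $\delta_0n$ of $\hat\jmath$ have normalized class sizes in $\mathcal B$.

**Decoupling.** By (∗) and the definition of $\mathcal H_n$, some run produces an assignment $j^\circ$ within $\delta_0n$ of $\hat\jmath$, with high probability. Let $r\ge1$ bound the number of its multiplications by $X$ and $X^\top$. Let $P_v$ and $P_u$ project onto the spans of the vectors that it multiplies by $X$ and $X^\top$, respectively. With $X'$ an independent copy of $X$, set
$$\widetilde X=P_u^\perp XP_v^\perp+\big(X'-P_u^\perp X'P_v^\perp\big).$$
By Gaussian conditioning, $\widetilde X$ has the law of $X$ and is independent of the run, hence of $j^\circ$. Moreover, $X-\widetilde X$ has rank at most $r$.

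For every assignment, the quadratic forms of $M_j$ and $\widetilde M_j$ therefore agree on a subspace of codimension at most $K=mr$. So $\lambda_{K+1}(M_j)\le\lambda_1(\widetilde M_j)$. Condition on $j^\circ$, and apply (5.8) with a union bound over the assignments within $2\delta_0n$ of $j^\circ$ whose normalized class sizes lie in $\mathcal B$. ∎

**Lemma 5.7** (Removing the oracle). *In the setting of Lemma 5.6, suppose that the indicators of $J$ are computable. Then every $V\in\mathcal H_d^m$ satisfying $\mathsf X^\dagger(T_J\mathsf XV)=V$ has computable components.*

*Proof.* Regard $[V]$ as a $d\times m$ array. Proposition 5.1 gives joint Wasserstein-2 convergence of the rows of $[\mathbf 1\{J=j\}]$, $[\mathsf XV]$ and $[T_J\mathsf XV]$. Thus multiplying row $i$ of $X[V]$ by $T_{\hat\jmath(i)}$ gives an array asymptotically equal to $[T_J\mathsf XV]$. Applying $X^\top$ yields
$$M_{\hat\jmath}[V]\approx[V].$$

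Fix $\eta>0$. The squared row norms of $X[V]$ are asymptotically uniformly integrable. So changing the classes of a sufficiently small fraction of samples changes $M_{\hat\jmath}[V]$ by at most $\eta/3$, uniformly over the choice of those samples. By (∗), some program has, with high probability, a $p$-tuple of vectors whose assignment $j$ is this close to $\hat\jmath$ and also within $\delta_0n$ of it.

Replacing the $T_j$ by rational approximations changes $M_j$ by an arbitrarily small amount in operator norm. We thus obtain an operator $M$ allowed in (P4) such that, with high probability,
$$|M[V]-[V]|\le\eta,\qquad \lambda_{K+1}(M)\le1-3c/4 .$$
The constant $c$ does not depend on $\eta$. Let $\mathcal E$ be the span of the eigenvectors of $M$ with eigenvalue at least $1-c/2$. Then $\dim\mathcal E\le K$, and $[V]$ is within $2\eta/c$ of $\mathcal E$.

Choose $C$ so that $M+C\,\mathrm{Id}\succ0$ with high probability. The Gaussian starting points are independent of $M$. Their coordinates along its top $K$ eigenvectors form a standard $K\times K$ Gaussian matrix. Hence, with high probability, for each such Euclidean unit eigenvector $u$, their span contains a vector $u+u'$ with $u'$ orthogonal to the top $K$ eigenvectors and of Euclidean norm at most $d$.

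For $u\in\mathcal E$, the span after $t$ iterations is therefore within Euclidean distance
$$d\left(\frac{C+1-3c/4}{C+1-c/2}\right)^t$$
of $u$. This tends to zero for $t=\lceil C'\log d\rceil$ with $C'$ large. So $[V]$ is within $2\eta/c+o_{\mathbb P}(1)$ of the span returned by (P4).

Apply (P4) to every $p$-tuple of the program's vectors in $\mathbb R^n$. Then use (P1) to form all combinations of each returned basis with coefficients in a finite rational $\eta$-net of the ball of radius $\|V\|+1$ in $\mathbb R^K$. With high probability, one of these is within $2\eta/c+2\eta$ of $[V]$. Since $\eta$ is arbitrary, the lemma follows. ∎

### 5.6 Concluding the proof of Theorem 3.1

The last ingredient is deterministic, and is proved in Appendix B.

**Lemma 5.8** (Barrier). *If $Q$ is $\alpha$-stable, then $Q_{\rm AMP}(\alpha')\preceq Q$ for every $\alpha'<\alpha$.*

Start from $\{0\}$, and apply Lemma 5.3 to obtain an admissible space $\mathcal K$ satisfying (S1). If (S2) fails, take $J,T,V$ from Lemma 5.5. The indicators of $J$ are computable, so Lemma 5.7 shows that $V$ is computable. By item 2 of Lemma 5.5, $\Gamma V$ is computable and $\pi V$ is a function of $(Y,\omega,\Gamma V)$. Hence $\mathcal K+\operatorname{span}V$ is admissible. Apply Lemma 5.3 to this space, and repeat.

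The kernel of the overlap is $\{a:a^\top\theta\perp\mathcal K\}$. It cannot grow when $\mathcal K$ grows, and by item 3 of Lemma 5.5 it strictly shrinks in each round. After at most $k$ rounds we reach an admissible space with an $\alpha$-stable overlap $Q$. Lemma 5.8 gives $Q\succeq Q^-(\alpha)$.

The components of $\hat\theta$ belong to this space, so they are computable. By Proposition 5.1, both $[\hat\theta]^\top\Theta/d$ and $[\hat\theta]^\top[\hat\theta]/d$ converge to $Q$. Concatenating sufficiently accurate programs for the $k$ components proves the required bound. All parameters were chosen from the limiting objects, so the program does not depend on $\Theta$. ∎

## 6. Discussion

**Critical sample ratios.** At a jump of $Q_{\rm AMP}$ we prove only the left limit. When $\alpha\rho(Q)=1$, side information may cause an escape through nonlinear terms, while the gap used in Lemma 5.6 closes.

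**Practical algorithms.** The constants in our running times can be very large, because of the nets and the enumeration of programs. We have not shown that plain AMP from a random start has the same performance.

**Structured priors.** The benchmark (2.2) uses no coordinate structure in $\Theta$. For sparse or discrete priors, AMP is nonlinear in $\mathbb R^d$ as well, and the spectral step would need a second family of weights.

**Lower bounds.** Our results establish achievability. Whether any polynomial-time algorithm can improve on $Q_{\rm AMP}(\alpha)$ for a given link is a separate question.

## Appendix A. Proof of Proposition 5.1

**Runs.** Call a vector a *query* if it is multiplied by $X$ or $X^\top$. Denote the queries made so far by $v_s\in\mathbb R^d$ and $u_t\in\mathbb R^n$, with limits $V_s$ and $U_t$. By induction along the run, every limit in $L^2(\Omega)$ is a function of $\varepsilon$ and the $\Gamma V_s$, and every limit in $\mathsf H$ lies in the span of $\theta$ and the $\Lambda U_t$. Indeed, for such limits,
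$$\pi V\in\operatorname{span}\{U_t\},\qquad \Gamma^\dagger U\in\operatorname{span}\{V_s\}. \tag{A.1}$$
The second inclusion holds because $\Gamma V'$ is independent of $U$ whenever $V'$ is orthogonal to all $V_s$. In particular, $\Gamma V=\mathsf XV-\pi V$ and $\Lambda U=\mathsf X^\dagger U-\Gamma^\dagger U$ are themselves limits of runs.

We prove item 2 for runs by induction on the number of queries. It holds initially, and is preserved by linear combinations and Lipschitz functions. Since $\|X\|$ is bounded with high probability, replacing a vector by an asymptotically equal one changes later vectors negligibly. By subtracting fixed combinations of earlier queries and rescaling, we may assume that the limit of each new query is either zero or a unit vector orthogonal to the limits of earlier queries on its side. In the first case the answer is $\approx0$, and we drop the query.

Let $P_v,P_u$ project onto the spans of earlier queries. Given the past, $P_u^\perp XP_v^\perp$ has the law of $P_u^\perp X'P_v^\perp$, with $X'$ an independent copy [Bol14, BM11]. For a new query $v$ we have $P_vv\approx0$, and so
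$$Xv\approx\xi+\sum_t\langle X^\top u_t,v\rangle\,u_t,$$
where $\xi$ is a standard Gaussian vector independent of the past. By (A.1), the coefficients converge to $\langle\mathsf X^\dagger U_t,V\rangle=\langle U_t,\pi V\rangle$. The sum therefore has limit $\pi V$. Also, $\Gamma V$ is a standard Gaussian independent of all earlier limits in $L^2(\Omega)$. This gives the required joint law.

Similarly, for a new query $u$,
$$X^\top u\approx\xi'+\sum_s\langle Xv_s,u\rangle\,v_s .$$
The coefficients converge to $\langle\Gamma V_s,U\rangle$, so the sum has limit $\Gamma^\dagger U$. The fresh Gaussian vector $\xi'$ has norm tending to one and is asymptotically orthogonal to all earlier vectors. These are exactly the inner products of $\Lambda U$. The induction is complete.

**Closure.** For $V$ in either closure, take limits of runs $V^{(l)}\to V$, with vectors $v^{(l)}$. Concatenating runs shows that $|v^{(l)}-v^{(l')}|\to\|V^{(l)}-V^{(l')}\|$. Set $[V]=v^{(l(d))}$, with $l(d)\to\infty$ sufficiently slowly. Then
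$$|[V]-v'|\to\|V-V'\|$$
in probability for every vector $v'$ of a run with limit $V'$. This property determines $[V]$ up to $\approx$. Items 2 and 3, and the inclusions for $\Gamma$ and $\Lambda$, follow by approximation. Density of Lipschitz functions and martingale convergence show that $\mathcal H_n$ contains all square integrable functions of its elements.

Finally, choose bounded Lipschitz functions $q_l$ converging to $q$ in Gaussian $L^2$. The pairs $(\Theta^\top x_i,\varepsilon_i)$ are independent, and their common law converges in total variation to that of $(Z,\varepsilon)$. The law of large numbers gives
$$|y-q_l(X\Theta,\varepsilon)|^2\to\alpha\,\mathbb E\big[(q-q_l)^2(Z,\varepsilon)\big].$$
Letting $l\to\infty$ proves $y\approx[Y]$. ∎

## Appendix B. Properties of the state evolution map

### B.1 Proof of Lemma 2.1

Write $\bar\omega=\omega+\zeta_1$ and $Z=\bar\omega+\zeta_2$, where $\omega,\zeta_1,\zeta_2$ are independent with covariances $Q$, $\bar Q-Q$ and $I-\bar Q$. Put $\bar S=a^\top(I-\bar Q)^+\zeta_2$. Gaussian regression and the assumption on $a$ give
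$$\mathbb E[\bar S\mid Z,\omega,\varepsilon]=a^\top(I-Q)^+(Z-\omega).$$
Thus $a^\top g=\mathbb E[\bar S\mid Y,\omega]$. Given $\bar\omega$, the pair $(\zeta_2,Y)$ is independent of $\omega$. The corresponding variable at $\bar Q$ is therefore $a^\top\bar g=\mathbb E[\bar S\mid Y,\omega,\bar\omega]$. Jensen's inequality concludes the proof. ∎

### B.2 Proof of Lemma 5.4

Let $a\in N$. By (S1), $a^\top\Phi(Q)a=0$. Since $a^\top g=\mathbb E[a^\top Z\mid Y,\omega]$, the first identity follows.

The vector $\omega-QZ$ is Gaussian with covariance $Q-Q^2$ and is independent of $(Z,\varepsilon)$. For bounded Borel $f$ and smooth compactly supported $\psi$, Gaussian integration by parts gives
$$\mathbb E\big[(a^\top Z)f(Y)\psi(\omega)(\omega-QZ)\big]=(Q-Q^2)\,\mathbb E\big[(a^\top Z)f(Y)\nabla\psi(\omega)\big]=0 .$$
The first identity also gives $\mathbb E[(a^\top Z)f(Y)\psi(\omega)\,\omega]=0$. Subtracting shows that $\mathbb E[(a^\top Z)\,QZ\mid Y,\omega]=0$. Since $Q$ is invertible on $N^\perp$, the second identity follows. ∎

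### B.3 Proof of Lemma 5.8

Let $D=\operatorname{range}(I-Q)$, and write $D=E\oplus N$ orthogonally. The matrix $R_*=Q(I-Q)^+$ is positive definite on $E$ and vanishes on $N$. Blocks of dimension zero are omitted below.

Fix $\alpha'<\alpha$. By (S2), the Neumann series gives a matrix $B\succ0$ on $N$ with $B-\alpha'\mathcal L(B)=I$. Extend $B$ by zero. For $\tau>0$ put
$$\bar Q=Q+\tau B(I+\tau B)^{-1},\qquad \bar R=\bar Q(I-\bar Q)^+=R_*+\tau B .$$
The range of $I-\bar Q$ is still $D$.

**Expansion of $\Phi(\bar Q)$.** Passing from $Q$ to $\bar Q$ amounts to observing, in addition to $\omega$,
$$\eta=\sqrt\tau B^{1/2}Z_N+\xi,$$
where $\xi$ is an independent standard Gaussian on $N$. The $E$ component of the variable inside the conditional expectation (2.1) is unchanged. Its $N$ component becomes $(I+\tau B)Z_N-\sqrt\tau B^{1/2}\eta$.

Let $\mathbb P_0$ be the law under which $\eta$ is standard Gaussian and independent of $(\omega,Z,Y)$. The true law has density
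$$L=\exp\big(\sqrt\tau\,\eta^\top B^{1/2}Z_N-\tfrac\tau2Z_N^\top BZ_N\big)$$
with respect to $\mathbb P_0$. The following estimates hold in $L^p(\mathbb P_0)$ for each fixed $p$, as $\tau\downarrow0$. Both $L$ and $L^{-1}$ are bounded in norm, and
$$L=1+\sqrt\tau\,\eta^\top B^{1/2}Z_N+O(\tau).$$
By Lemma 5.4,
$$\mathbb E_0[L\mid Y,\omega,\eta]=1+O(\tau),\qquad \mathbb E_0[Z_NL\mid Y,\omega,\eta]=\sqrt\tau\,(I+G)B^{1/2}\eta+O(\tau).$$
The reciprocal of the first expression is bounded in norm by Jensen's inequality. Bayes' formula and Hölder's inequality now show that the variable (2.1) at $\bar Q$ satisfies
$$\bar g_E=g_E+O(\sqrt\tau),\qquad \bar g_N=\sqrt\tau\,GB^{1/2}\eta+O(\tau).$$
Use $\Phi(\bar Q)=\mathbb E_0[L\bar g\bar g^\top]$, together with the independence of $\eta$ under $\mathbb P_0$. This yields
$$\Phi(\bar Q)_{EE}=\Phi(Q)_{EE}+O(\sqrt\tau),\qquad \Phi(\bar Q)_{EN}=O(\tau),\qquad \Phi(\bar Q)_{NN}=\tau\mathcal L(B)+O(\tau^{3/2}).$$

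**The barrier.** By (S1), the $EE$ block of $\bar R-\alpha'\Phi(\bar Q)$ is at least $(1-\alpha'/\alpha)R_*-O(\sqrt\tau)I$. Its $NN$ block is $\tau I+O(\tau^{3/2})$, and its off-diagonal blocks are $O(\tau)$. For all sufficiently small $\tau$, therefore,
$$\alpha'\Phi(\bar Q)+\tfrac\tau2I\preceq\bar R\qquad\text{as quadratic forms on }D. \tag{B.1}$$

Run (2.2) with parameters $\alpha'$ and $\lambda\le\tau/2$, and suppose that $Q_t\preceq\bar Q$. Put $R=\lambda I+\alpha'\Phi(Q_t)$. By Lemma 2.1 and (B.1), $v^\top Rv\le v^\top\bar Rv$ for all $v\in D$. Hence, for every $a\in\mathbb R^k$,
$$a^\top(I-Q_{t+1})a=\max_{v\in\mathbb R^k}\big\{2a^\top v-v^\top(I+R)v\big\}\ge\max_{v\in D}\big\{2a^\top v-v^\top(I+\bar R)v\big\}=a^\top(I-\bar Q)a .$$
By induction, $Q_t\preceq\bar Q$ for all $t$. Thus $Q_{\rm AMP}(\alpha')\preceq\bar Q$, and we let $\tau\downarrow0$. ∎

## Appendix C. Proof of Theorem 3.2

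The algorithm combines an enumeration of programs, in the spirit of Levin [Lev73], with validation.

Set aside $\lceil\sqrt n\rceil$ samples, which leaves $\alpha$ unchanged. Fix an enumeration of all triples consisting of a program, a tuple of its vectors in $\mathbb R^d$, and a function $f\in\mathfrak F$ of matching arity. Each triple defines a predictor $x\mapsto f(\widehat\Theta^\top x)$, where $\widehat\Theta$ is the chosen tuple.

Computing and validating the $l$th predictor costs at most $c_l\,nd\log d$ operations, for a constant $c_l\ge1$ determined by its description. Run the longest initial segment with $\sum_lc_l\le\log d$. Return the predictor with the smallest validation loss, or the zero predictor if the segment is empty. Every fixed triple is eventually included, and there are at most $\log d$ candidates. By Hoeffding's inequality, the selected risk is within $o_{\mathbb P}(1)$ of the best candidate's risk.

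Let $Q$ be as in Theorem 3.1. The variable $\omega$ for $Q^-(\alpha)$ can be simulated from the one for $Q$ using independent randomness. So $r(Q)\le r(Q^-(\alpha))$. Given $\eta>0$, choose $f\in\mathfrak F$ with $\mathbb E\,\mathsf L(f(\omega),Y)\le r(Q)+\eta$.

Take the program of Theorem 3.1 with accuracy $\delta$, and its successful tuple $\widehat\Theta$. Condition on the training data. For a fresh $x$, put $z=\Theta^\top x$ and write
$$\widehat\Theta^\top x=Az+\zeta,$$
where $\zeta$ is Gaussian and independent of $z$. The matrices $A$ and $\operatorname{Cov}(\zeta)$ are within $O(\delta)+o(1)$ of $Q$ and $Q-Q^2$. The law of $z$ converges in total variation to $N(0,I)$. Since $f$ is Lipschitz and the loss is bounded and Lipschitz in its first argument, this candidate has risk at most $r(Q)+2\eta$ for small $\delta$ and large $d$.

All of the finitely many tuples of this program, paired with $f$, are eventually included. As $\eta$ is arbitrary, the theorem follows. ∎

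## Appendix D. Proof of Proposition 4.1

Let $s=\operatorname{sign}(Z_2Z_3)$, and let $S$ be the matrix that exchanges $e_2$ and $e_3$ in their plane.

At the overlap $e_1e_1^\top$, observing $(Y,\omega)$ is equivalent to observing $(Z_1,s)$. Hence $\Phi=0$ and $G=(2/\pi)sS$, so $\rho=4/\pi^2$. This overlap is $(\pi^2/4)$-stable. Lemma 5.8 proves the first assertion.

Now let $\alpha>\pi^2/4$, and fix $\alpha'\in(2,\alpha)$. We first show that $Qe_1=e_1$. For $0\le u<1$, symmetry gives $\Phi(ue_1e_1^\top)=\varphi(u)e_1e_1^\top$, where
$$\varphi(u)=\frac{1-u-\mathbb E\operatorname{Var}(Z_1\mid Y,\omega)}{(1-u)^2}.$$
Put $R=u/(1-u)$. Given $|Z_1|$, the variable $\omega_1$ is a Gaussian observation of $\operatorname{sign}Z_1$ with signal-to-noise ratio $\gamma=RZ_1^2$. The mean square error for this sign is $e^{-\gamma/2}\,\mathbb E\operatorname{sech}(\sqrt\gamma\,\xi)\le e^{-\gamma/2}$, where $\xi\sim N(0,1)$. Therefore
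$$\mathbb E\operatorname{Var}(Z_1\mid Y,\omega)\le\mathbb E\big[Z_1^2e^{-RZ_1^2/2}\big]=(1-u)^{3/2},\qquad \varphi(u)\ge\frac{1-\sqrt{1-u}}{1-u}\ge\frac R2 .$$
By Lemma 2.1, the recursion (2.2) at $\alpha'$ satisfies $Q_t\succeq\frac{R_t}{1+R_t}e_1e_1^\top$, where $R_0=0$ and $R_{t+1}=\lambda+\alpha'R_t/2$. Since $R_t\to\infty$, we get $Q\succeq Q_{\rm AMP}(\alpha')\succeq e_1e_1^\top$. Thus $Qe_1=e_1$.

It follows that $\omega_1=Z_1$, so $s$ is a function of $(Y,\omega)$. Also, $N$ lies in the plane of $e_2,e_3$, on which $\mathbb E[sZZ^\top]=(2/\pi)S$. Lemma 5.4 shows that $N$ is invariant under $S$. If $N\ne\{0\}$, it therefore contains a unit eigenvector $a$ of $S$, and
$$\rho(Q)\ge\mathbb E\big[(a^\top Ga)^2\big]\ge\big(\mathbb E[s\,a^\top Ga]\big)^2=4/\pi^2 .$$
This contradicts (S2). Hence $Q\succ0$. ∎
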